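\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,indentfirst}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill\rule{3mm}{3mm}\par\medskip}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}

\title{An Erd\H{o}s--S\'os theorem for graphs of bounded treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be any graph on $k$ vertices with treewidth at most $p$. For large $n$, we prove an upper bound on the Tur\'an number of $H$ that depends only on $n,k,p$ and has no error term. It extends the Erd\H{o}s--S\'os bound for trees. Whenever $p+1$ divides $k$, the $p$-th power of a path attains it for infinitely many $n$. If $H$ has a $K_{p+1}$-factor, we also obtain the exact Tur\'an number of $H$ in terms of its decomposition family. Moon's formula for disjoint cliques, and Yuan's formula for powers of paths of order divisible by $p+1$, are special cases.
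\end{abstract}

\section{Introduction}

For a graph $H$, let $\ex(n,H)$ be the largest size of an $H$-free graph of order $n$. An $H$-free graph of this order and size is \emph{extremal} for $H$. Write $T_{n,p}$ for the balanced complete $p$-partite graph of order $n$, and $t(n,p)$ for its size. When $\chi(H)=p+1\ge3$, the Erd\H{o}s--Stone--Simonovits theorem gives $\ex(n,H)=t(n,p)+o(n^2)$. The exact value depends on finer properties of $H$, and it has usually been found for one explicit family at a time.

One such family consists of the powers of paths. The graph $P_k^p$ has vertices $1,\dots,k$, two of them being adjacent if they differ by at most $p$. Xiao, Katona, Xiao and Zamora \cite{XKXZ} conjectured an upper bound on $\ex(n,P_k^2)$. Yuan confirmed it for large $n$ by proving the following result.\footnote{In the preprint the last two terms of the formula are misprinted as $n_0t(n_1,p)$.}

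\begin{theorem}[Yuan \cite{Yuan}]\label{yuan}
Let $p\ge2$ and $k\ge p+1$. Put $s=2\lfloor k/(p+1)\rfloor+1$ if $k\equiv p\pmod{p+1}$, and $s=2\lfloor k/(p+1)\rfloor$ otherwise. For large $n$,
$$\ex(n,P_k^p)=\max\{\ex(n_0,P_s)+n_0n_1+t(n_1,p-1):n_0+n_1=n\}.$$
\end{theorem}

This is an analogue of the Erd\H{o}s--Gallai bound $\ex(n,P_k)\le(k/2-1)n$. Erd\H{o}s and S\'os conjectured that the latter bound holds for every tree on $k$ vertices. A proof was found in 2026 by GPT-6 Astra; see \cite{AB,RS,Wood}. Forests are the graphs of treewidth at most one, and $P_k^p$ has treewidth $p$. Our first theorem makes the corresponding step, from powers of paths to all graphs of treewidth $p$.

\begin{theorem}\label{main}
Let $p\ge2$, and let $H$ be a graph on $k\ge p+1$ vertices with treewidth at most $p$. For large $n$,
\begin{equation}\label{bound}
\ex(n,H)\le\max\left\{\Big(\frac{k}{p+1}-1\Big)n_0+n_0n_1+t(n_1,p-1):n_0+n_1=n\right\}.
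\end{equation}
\end{theorem}

For $p=1$ and $n_0=n$, the expression in (\ref{bound}) becomes the Erd\H{o}s--S\'os bound. The case $p=2$ covers all outerplanar and series-parallel graphs.

Our second theorem gives exact values. Let $\cM(H)$ be the family of graphs obtained from $H$ by deleting $p-1$ independent sets, possibly empty. A \emph{$K_{p+1}$-factor} is a collection of disjoint copies of $K_{p+1}$ covering all vertices.

\begin{theorem}\label{exact}
Let $p\ge2$, and let $H$ be a graph of treewidth $p$ with a $K_{p+1}$-factor. For large $n$,
$$\ex(n,H)=\max\{\ex(n_0,\cM(H))+n_0n_1+t(n_1,p-1):n_0+n_1=n\}.$$
\end{theorem}

A union of $h$ disjoint copies of $K_{p+1}$ gives the formula of Moon \cite{Moon}, and $P^p_{(p+1)h}$ gives Theorem~\ref{yuan} for $k=(p+1)h$. The edge-maximal graphs of treewidth $p$ are called \emph{$p$-trees}. For them we obtain explicit values, which show that (\ref{bound}) is sharp for every $p$ and every multiple $k$ of $p+1$.

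\begin{corollary}\label{cor}
Let $H$ be as in Theorem~\ref{exact}, with $(p+1)h$ vertices. Then $\ex(n,H)=t(n,p)+(h-1)n/p+O(1)$. If $H$ is a $p$-tree, then equality holds in (\ref{bound}) for all large $n=pm+h-1$ such that $2h-1$ divides $m+h-1$.
\end{corollary}

For the other values of $k$, Theorem~\ref{yuan} shows that (\ref{bound}) is within $n/p+O(1)$ of the best bound valid for all $H$. We do not close this gap.

Yuan's proof uses a structure theorem of Simonovits \cite{Sim74}, which requires a linear forest in $\cM(H)$. For our graphs there need not be one. We start instead from the counting proof of the Erd\H{o}s--S\'os conjecture and its extension to Kalai's conjecture on tight trees \cite{MV,Fred}. Together with stability, this gives (\ref{bound}) up to an error $o(n)$. The main work is to remove that error. A graph near the bound may have linearly many edges inside several classes of an almost Tur\'an partition, and these edges may or may not be concentrated on vertices of large degree. We analyse near-equality in the counting argument to show that only two kinds of structure occur, and then treat each kind exactly.

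\section{Preliminary}

\subsection{Notation}

We write $G_1\otimes G_2$ for the join of $G_1$ and $G_2$, and $\kappa_q(G)$ for the number of $q$-cliques of $G$. An \emph{embedding} is an injective homomorphism. Throughout,
$$r=p+1,\qquad \tau=\frac kr-1,\qquad N=\frac np,$$
and $g(n)$ is the right side of (\ref{bound}). Equivalently,
\begin{equation}\label{g}
g(n)=\max\Big\{\sum_{i<j}n_in_j+\tau n_1:n_1+\dots+n_p=n\Big\}.
\end{equation}
The expression in braces equals $\frac12\big(n^2+\tau^2-(n_1-\tau)^2-\sum_{i\ge2}n_i^2\big)$. In particular $g(n)=t(n,p)+\tau N+O(1)$.

\subsection{Basic properties of $p$-trees}

A $p$-tree is built from $K_r$ by repeatedly adding a vertex whose neighbourhood is a $p$-clique. We use the following standard facts; see \cite{Bod,Rose}. A graph on at least $r$ vertices has treewidth at most $p$ if and only if it is a spanning subgraph of a $p$-tree. A $p$-tree $T$ is chordal, and each of its cliques lies in an $r$-clique. It has a unique partition into $r$ independent sets, its \emph{colour classes}, and any two of them induce a tree. If $T\ne K_r$, we call its vertices of degree $p$ \emph{leaves}. Leaves exist and are pairwise non-adjacent, and deleting a leaf gives a $p$-tree.

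The construction of $T$ can start from any $r$-clique $K$. If $T\ne K$, consider the first vertex added and the branch that grows from it. This gives a \emph{splitting}: $T$ is the union of two smaller $p$-trees $T_1\supseteq K$ and $T_2$, whose intersection is a $p$-clique $J\subseteq K$. Note that
\begin{equation}\label{split}
(|T_1|-r)+(|T_2|-r)+1=|T|-r.
\end{equation}
A \emph{book} is the join of $K_p$ and an independent set.

\begin{lemma}\label{end}
If a $p$-tree $T$ is not a book, then it has an $r$-clique $K$ containing no leaf, a $p$-clique $J\subset K$ and a vertex $u\in J$ such that:

(i) every neighbour of $u$ outside $K$ is a leaf whose neighbourhood lies in $K$;

(ii) some leaf has neighbourhood $J$;

(iii) the vertices of $K-u$ have a common neighbour outside $K$.

\noindent If $T$ has a $K_r$-factor, then $u$ is adjacent to only one leaf.
\end{lemma}
\begin{proof}
Deleting all leaves gives a $p$-tree $T'$, since $T$ is not a book. If $T'\neq K_r$, let $u$ be a leaf of $T'$ and let $K$ be its closed neighbourhood in $T'$. Then $u$ is adjacent to a leaf of $T$, whose neighbourhood we take as $J$. Property (iii) holds in the $p$-tree $T'-u$. If $T'=K_r$, let $K=T'$. The leaves have at least two different neighbourhoods, which we take as $J$ and $K-u$. Finally, a $K_r$-factor contains the closed neighbourhood of every leaf, so no two leaves share a neighbour.
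\end{proof}

\subsection{The decomposition family}

Up to isolated vertices, the minimal members of $\cM(H)$ form Simonovits's decomposition family of $H$. It supplies our lower bounds.

\begin{proposition}\label{lower}
(a) If $G_0$ is $\cM(H)$-free, then $G_0\otimes T_{n_1,p-1}$ is $H$-free.

(b) If $H$ has a $K_r$-factor and $rh$ vertices, then $\ex(n,H)\ge t(n,p)+(h-1)N-O(1)$. If $H$ is also a $p$-tree, then every disjoint union of copies of $K_{2h-1}$ is $\cM(H)$-free.
\end{proposition}
\begin{proof}
Part (a) follows from the definition. For (b), the graph $K_{h-1}\otimes T_{n-h+1,p}$ has no $h$ disjoint $r$-cliques. Deleting $p-1$ independent sets from $H$ leaves at least two vertices of every $r$-clique and at least one of every $p$-clique. So at least $2h$ vertices remain, and if $H$ is a $p$-tree they induce a connected graph.
\end{proof}

\subsection{Counting with random orderings}

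The arguments in this subsection are those of the proofs of the Erd\H{o}s--S\'os and Kalai conjectures \cite{AB,RS,MV,Fred}. We include them because we need a quantitative version, and because we will also apply them to colourings.

A \emph{random prefix} of a finite set $X$ is an initial segment of a uniformly random ordering of $X$, with length uniform in $\{0,\dots,|X|\}$. Equivalently, it is the set of predecessors of one extra element in a random ordering. So its intersection with a set $X'\subseteq X$ is a random prefix of $X'$.

For a family $\cA$ of subsets of $X$, let $\theta(\cA)$ be the probability that a random prefix is \emph{not} in $\cA$. Let $\cA\,\square\,\cB$ consist of the subsets of $X$ that contain a member of $\cA$ and a disjoint member of $\cB$.

\begin{lemma}\label{glue}
(a) $\theta(\cA\,\square\,\cB)\le\theta(\cA)+\theta(\cB)$.

(b) Let $\Gamma\subseteq X$. For $z\in\Gamma$, let $\cA_z,\cB_z,\cC_z$ be families of subsets of $X-z$. Suppose that $\cC_z$ contains every subset of $X-z$ that contains pairwise disjoint sets $S_1,S_2,\{y\}$ with $y\in\Gamma$, $S_1\in\cA_z$ and $S_2\in\cB_y$. Then
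$$\sum_{z\in\Gamma}\theta(\cC_z)\le\sum_{z\in\Gamma}\theta(\cA_z)+\sum_{z\in\Gamma}\theta(\cB_z)+1.$$
\end{lemma}
\begin{proof}
(a) Consider an ordering with a marked prefix that lies in $\cA$ but not in $\cA\,\square\,\cB$. Write the ordering as $ABC$, where $AB$ is the marked prefix and $A$ is the shortest prefix in $\cA$. Then $B\notin\cB$. Send it to the ordering $BAC$ with marked prefix $B$. This map is injective, because $A$ is the shortest initial segment of $AC$ in $\cA$. The inequality follows.

(b) Let $\cB'_z$ consist of the subsets of $X-z$ that contain some $y\in\Gamma$ and a member of $\cB_y$. Then $\cC_z\supseteq\cA_z\,\square\,\cB_z'$. In any ordering of $X$, let $S_z$ be the set of predecessors of $z$. Only the first $z\in\Gamma$ with $S_z\in\cB_z$ can satisfy both $S_z\in\cB_z$ and $S_z\notin\cB'_z$. Taking expectations gives $\sum\theta(\cB'_z)\le\sum\theta(\cB_z)+1$. Now apply (a).
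\end{proof}

\begin{lemma}\label{count}
Let $p\ge1$, let $T$ be a $p$-tree on $k$ vertices, and let $K$ be an $r$-clique of $T$. For an embedding $\varphi$ of $K$ in a graph $G$, let $\cA(T,\varphi)$ consist of the sets $S\subseteq V(G)\setminus\varphi(K)$ such that $\varphi$ extends to an embedding of $T$ in $G[\varphi(K)\cup S]$. Then
$$\sum_\varphi\theta(\cA(T,\varphi))\le(k-r)\,p!\,\kappa_p(G).$$
In particular, if $G$ is $T$-free, then $\kappa_r(G)\le\tau\kappa_p(G)$.
\end{lemma}
\begin{proof}
We use induction on $k$. For $k=r$ every term is zero. Otherwise take a splitting $T_1,T_2,J$, and an $r$-clique $K'\supset J$ of $T_2$. Fix an embedding of $J$. Its extensions to $K$, and also its extensions to $K'$, correspond to the common neighbours of its image. Apply Lemma~\ref{glue}(b), with $X$ the complement of this image and $\Gamma$ the set of common neighbours. Summing over the $p!\,\kappa_p(G)$ embeddings of $J$ and using (\ref{split}) completes the induction. If $G$ is $T$-free, all $r!\,\kappa_r(G)$ terms equal one.
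\end{proof}

The case $p=1$ is the Erd\H{o}s--S\'os theorem: a graph of average degree greater than $m-1$ contains every tree with $m$ edges.

\section{Proof of the main theorems}

We first show how to distribute a $p$-tree among $p$ classes, with a prescribed allowance of edges in each class.

\begin{lemma}\label{tokens}
Let $T$ be a $p$-tree on $k$ vertices, and let $m_1,\dots,m_p$ be non-negative integers with sum $M>2\tau$. Then $V(T)$ can be partitioned into $p$ sets so that the $i$-th set induces a forest with at most $m_i$ edges.
\end{lemma}
\begin{proof}
Let $X$ be a set of $M$ tokens, of which $m_i$ have label $i$. Call a map $V(T)\to[p]$ \emph{full} if it takes all $p$ values on every $r$-clique. An edge \emph{has label $i$} if both its ends have value $i$.

A \emph{state} $\sigma$ of an $r$-clique $K$ consists of a surjection $K\to[p]$ and a token $\xi$ whose label is the repeated value. There are $M\binom r2(p-1)!=Mr!/2$ states. Let $\cA(T,\sigma)$ consist of the sets $S\subseteq X-\xi$ for which the surjection has a full extension with the following property: the labelled edges not contained in $K$ can be given distinct tokens from $S$ with the same labels. We claim that
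\begin{equation}\label{states}
\sum_\sigma\theta(\cA(T,\sigma))\le(k-r)\,p!.
\end{equation}

This is trivial for $k=r$. Otherwise take $T_1,T_2,J,K'$ as in the proof of Lemma~\ref{count}, and group the states of $K$ and $K'$ by their values on $J$.

If these values are distinct, then the states of $K$ in the group correspond to the tokens, and so do the states of $K'$. Apply Lemma~\ref{glue}(b) with $\Gamma=X$. There are $p!$ such groups, and each contributes an extra term $1$.

If a value is repeated on $J$, then each state of $K$ determines a unique state of $K'$ with the same values on $J$ and the same token, and conversely. For these pairs we apply Lemma~\ref{glue}(a), which has no extra term. Summing and using (\ref{split}) proves (\ref{states}) by induction.

As $Mr!/2>(k-r)\,p!$, some $\cA(T,\sigma)$ is non-empty. So some full map has at most $m_i$ edges of label $i$ for each $i$. The vertices with a given value induce a chordal graph. It has no triangle, because every triangle lies in an $r$-clique. Hence it is a forest.
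\end{proof}

We will use the following classical result.

\begin{lemma}[Erd\H{o}s \cite{Erd}, Simonovits \cite{Sim68}]\label{stab}
Let $\chi(H)=p+1\ge3$. An $n$-vertex extremal graph for $H$ has minimum degree $(1-1/p)n+o(n)$, and it can be turned into $T_{n,p}$ by adding and deleting $o(n^2)$ edges.
\end{lemma}

From now on $p\ge2$ and $k>r$ are fixed, $T$ is a $p$-tree on $k$ vertices, and $H$ is a spanning subgraph of $T$ with $\chi(H)=r$. For each $n$ in an infinite set, $G$ is an $n$-vertex extremal graph for $H$, and we assume that
\begin{equation}\label{many}
e(G)\ge t(n,p)+\tau N-O(1).
\end{equation}
In particular $G$ is $T$-free. Asymptotic notation refers to this sequence of graphs, and we freely pass to subsequences.

Given a partition $V_1,\dots,V_p$ of $V(G)$, an edge or a neighbour within a class is called \emph{inner}. A \emph{missing pair} is a non-adjacent pair from different classes. The partition is \emph{almost complete} if $|V_i|=N+o(n)$ for all $i$ and, uniformly, every vertex lies in $o(n)$ missing pairs.

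\begin{lemma}\label{partition}
The graph $G$ has an almost complete partition.
\end{lemma}
\begin{proof}
Take a partition with the fewest inner edges. By Lemma~\ref{stab}, there is $\omega=\omega(n)\to0$ with $\omega\ge1/n$ such that the minimum degree is at least $(p-1)N-\omega n$, the classes have size within $\omega n$ of $N$, and there are at most $\omega n^2$ inner edges and at most $\omega n^2$ missing pairs. It follows that $\kappa_p(G)\le(1+O(\omega))N^p$.

Put $\varepsilon=\omega^{1/(2p+1)}$. Let $W$ be the set of vertices with at least $\varepsilon n$ inner neighbours, so $|W|=O(\varepsilon^{2p}n)$. Every vertex outside $W$ lies in $O(\varepsilon n)$ missing pairs. For $w\in W$, let $\alpha_i(w)$ be the proportion of $V_i\setminus W$ adjacent to $w$. By the choice of the partition, $w$ has at least $\varepsilon n$ neighbours in every class, so $\alpha_i(w)\ge\varepsilon$.

Let $m$ be the number of inner edges of $G-W$. Each of them lies in $(1-O(\varepsilon))N^{p-1}$ copies of $K_r$ in $G-W$ with no other inner edge. Each $w\in W$ forms at least $(\prod_i\alpha_i(w)-O(\varepsilon^{2p}))N^p$ copies of $K_r$ with one vertex from each $V_i\setminus W$. Since $\kappa_r(G)\le\tau\kappa_p(G)$, we get $m=O(n)$ and $|W|=O(\varepsilon^{-p})$, and then
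$$\frac mN+\sum_{w\in W}\prod_i\alpha_i(w)\le\tau+o(1).$$
On the other hand, $|W|^2=o(n)$ and $t(n,p)\ge t(n-|W|,p)+(p-1)N|W|-|W|^2$. So counting edges in (\ref{many}) gives
$$\frac mN+\sum_{w\in W}\Big(\sum_i\alpha_i(w)-(p-1)\Big)\ge\tau-o(1).$$
Write $\beta_i=1-\alpha_i(w)$ and subtract. The non-negative quantities $\prod_i(1-\beta_i)-1+\sum_i\beta_i$ have sum $o(1)$ over $W$. Each of them is at least $\beta_i\beta_j$ for any $i\ne j$. Thus for each $w$, all but the largest of the $\beta_i$ are $o(1)$, uniformly in $w$. Move $w$ to a class for which $\beta_i$ is largest.
\end{proof}

Fix any almost complete partition and put $G_i=G[V_i]$. A bounded set in $V_i$ can be extended greedily by $k$ vertices in each other class so that no missing pair appears. Hence \emph{each $G_i$ is $\cM(H)$-free}. For the same reason, $G_i$ does not contain the tree induced by the two smallest colour classes of $T$, which has at most $2k/r$ vertices. The Erd\H{o}s--S\'os theorem gives
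\begin{equation}\label{sparse}
e(G[X])\le\tau|X|\qquad\text{for all }X\subseteq V_i.
\end{equation}
Every inner edge lies in $(1-o(1))N^{p-1}$ copies of $K_r$ with no other inner edge. So Lemma~\ref{count} and (\ref{many}) yield
\begin{equation}\label{tight}
\sum_ie(G_i)=\tau N+o(n),\quad \kappa_p(G)=(1+o(1))N^p,\quad \kappa_r(G)=(\tau+o(1))N^p,
\end{equation}
and there are $o(n)$ missing pairs in total. Since an inner edge extends greedily to any book, $T$ is not a book.

Call a vertex \emph{light} if it has at most $k$ inner neighbours, and \emph{heavy} otherwise. Let $A_i$ be the set of light vertices of $V_i$ with a light inner neighbour. Let $B_i$ be the set of light vertices of $V_i$ with a heavy inner neighbour. The next lemma says that these two types essentially cannot meet in a $p$-clique.

\begin{lemma}\label{pure}
There are $o(n)$ heavy vertices. Moreover, $|A_i\cap B_i|=o(n)$, and $|A_i||B_j|=o(n^2)$ for $i\ne j$. If $T$ has a $K_r$-factor, then also $|A_i||A_j|=o(n^2)$ for $i\ne j$.
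\end{lemma}
\begin{proof}
Take $K,J,u$ from Lemma~\ref{end}. Let $\ell\ge1$ be the number of leaves with neighbourhood $J$, and delete them to obtain a $p$-tree $T^-$. A \emph{base} is an embedding $F$ of $J$ in $G$; we also write $F$ for its image. Let $\Gamma(F)$ be its set of common neighbours. Each $z\in\Gamma(F)$ gives an embedding $(F,z)$ of $K$.

Order $V(G)\setminus F$ at random. Call $z\in\Gamma(F)$ \emph{good} if $(F,z)$ extends to an embedding of $T^-$ whose other vertices all precede $z$. Since $G$ is $T$-free, only the last $\ell$ elements of $\Gamma(F)$ can be good. By Lemma~\ref{count} and (\ref{tight}), the expected number of good vertices, summed over all bases, is at least
$$r!\,\kappa_r(G)-(k-\ell-r)\,p!\,\kappa_p(G)=(\ell-o(1))\,p!\,\kappa_p(G).$$
Put $\gamma=1/(2k)!$. Call $F$ \emph{tight} if, with probability greater than $1-\gamma/2$, exactly $\ell$ vertices are good. Then all but $o(n^p)$ bases are tight.

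A tight base satisfies $\ell\le|\Gamma(F)|\le k$, since otherwise an embedding of $T^-$ would extend to $T$. If there were $\Omega(n)$ heavy vertices, there would be $\Omega(n^p)$ bases with more than $k$ common neighbours. This proves the first assertion.

Call a base $F$ \emph{mixed} if it meets every class and $\Gamma(F)$ contains vertices $x',z$ such that
\begin{itemize}
\item $x'$ is a light inner neighbour of $x=F(u)$, and
\item either $z$ is heavy, or $T$ has a $K_r$-factor and $z$ is not in the class of $x$.
\end{itemize}
As the partition is almost complete, the failure of any of the remaining assertions gives $\Omega(n^p)$ mixed bases along a subsequence. So it suffices to show that $o(n^p)$ tight bases are mixed. For each of them fix $x'$ and $z$.

\medskip
\emph{Case 1: $|\Gamma(F)|=\ell$.} Let $F'$ be the base obtained by replacing $x$ with $x'$. Since $x'$ is light, each $F'$ arises from at most $k$ bases $F$. Discarding $o(n^p)$ bases, we may assume that $F'$ is tight. With probability at least $\gamma$, the vertex $x'$ precedes all of $\Gamma(F')-x$. So in some ordering this happens and all of $\Gamma(F)$ is good. But the embedding $(F,x')$ sends $K-u$ onto $F'$. By Lemma~\ref{end}(iii), any extension to $T^-$ uses a vertex of $\Gamma(F')-x$. Thus $x'$ is not good, a contradiction.

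\medskip
\emph{Case 2: $|\Gamma(F)|>\ell$.} Let $Q$ be the restriction of $(F,z)$ to $K-u$. Its image contains a heavy vertex or an inner edge, so there are only $o(n^p)$ possibilities for $Q$. Note that $Q$ and $x$ determine $F$.

Only $o(n^p)$ copies of $K_r$ contain a $p$-clique that has a heavy vertex and fewer than $k$ common neighbours. So, when $z$ is heavy, we may assume that every $p$-subset of $F\cup\{z\}$ containing $z$ has at least $k$ common neighbours. It remains to show that each $Q$ arises from $O(1)$ vertices $x$.

Let $R$ be obtained from $T$ by deleting $u$ and all leaves adjacent to $u$. Fix $Q$, and let $S$ be a random prefix of the complement of its image. Whenever $Q$ extends to an embedding of $R$ with all other vertices in $S$, fix such an embedding $\psi_S$. This choice does not depend on $x$.

For a given $x$, the set $S-x$ is distributed as the set of predecessors of $z$ in the ordering of $V(G)\setminus F$. Since $F$ is tight, with probability at least $\gamma/2$ we have $x'\in S$, exactly $\ell-1$ vertices of $\Gamma(F)-z$ lie outside $S$, and $z$ is good. On this event $\psi_S$ exists, and we claim that it uses $x$ or $x'$.

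Suppose it does not. Map $u$ to $x$. Map the $\ell$ leaves with neighbourhood $J$ to $x'$ and to the $\ell-1$ vertices of $\Gamma(F)-z$ outside $S$. If $u$ is adjacent to further leaves, then $T$ has no $K_r$-factor and $z$ is heavy. The neighbourhoods of those leaves are mapped to $p$-cliques containing $z$, so we can embed them greedily. We obtain a copy of $T$, which proves the claim.

For each $S$, at most $k+k^2$ vertices lie in the image of $\psi_S$ or are inner neighbours of a light vertex in that image. Taking expectations, at most $2(k+k^2)/\gamma$ vertices $x$ give $Q$.
\end{proof}

The last lemma embeds $T$ by sending one colour class to heavy vertices. It needs some terminology.

\medskip
\noindent{\bf Definition.} Let $c_1,\dots,c_p$ be non-negative integers. A \emph{frame} consists of a set $Y$ of $O(1)$ vertices and sets $U_i\subseteq V_i\setminus Y$ of $\Omega(n)$ light vertices, such that every vertex of $U_i$ has exactly $c_i$ heavy inner neighbours, and all vertices of $U_i$ have the same heavy inner neighbours in $Y$. The latter are the \emph{anchors} of $V_i$.

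Let $Z_i$ be the set of heavy vertices of $V_i\setminus Y$. If $V_i$ has $c_i-b_i$ anchors, then every vertex of $U_i$ has $b_i$ neighbours in $Z_i$, and we give $V_i$ a set of $b_i$ formal \emph{free places}. A \emph{place} is an anchor or a free place, so there are $c=\sum c_i$ places. A vertex \emph{sees} the anchors adjacent to it, and it sees the free places of $V_i$ if it is adjacent to all of $Z_i$.

\medskip
For a given $Y$, the condition on neighbours in $Y$ can always be arranged by the pigeonhole principle, shrinking each $U_i$ by a constant factor.

\begin{lemma}\label{frame}
Suppose that $G$ has a frame with $c$ places.

(a) Every colour class of $T$ has more than $c$ vertices.

(b) Suppose that every colour class has exactly $c+1\ge2$ vertices. Put $q=2$ if $T$ has a $K_r$-factor, and $q=c+1$ otherwise. Let $y\in Y$ not be an anchor. If $y$ sees $a\ge1$ places and has $a'\ge1$ inner neighbours in $Y$ that are not anchors, then $a+a'<q$.
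\end{lemma}
\begin{proof}
Assuming that a statement fails, we embed $T$. Denote its colour classes by $C_0,\dots,C_p$. For (a), let $|C_0|\le c$ and assign the vertices of $C_0$ to distinct places.

For (b), let $y\in V_i$. Two colour classes induce a tree that is not a star. Let $v$ be the second vertex of a longest path in this tree, and number the classes so that $v\in C_i$ and the other class is $C_0$. All but one of the neighbours of $v$ in $C_0$ are \emph{pendant}, meaning that $v$ is their only neighbour in $C_i$. There are at most $q$ neighbours of $v$ in $C_0$, because a $K_r$-factor gives a perfect matching of the tree.

Assign $v$ to $y$, its non-pendant neighbour in $C_0$ to a place seen by $y$, and one pendant neighbour to a non-anchor inner neighbour of $y$ in $Y$. Since $a+a'\ge q$, the other pendant neighbours can be assigned to distinct unused objects of these two kinds. Assign the rest of $C_0$ to unused places. This is possible because at most $|C_0|-1=c$ vertices need a place.

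In both cases, let $D_j\subseteq C_0$ be the set assigned to free places of $V_j$, so $|D_j|\le b_j$. Put $C_j'=C_j\setminus\{v\}$ in case (b), and $C_j'=C_j$ in case (a). Delete from $U_j$ the $o(n)$ vertices that form a missing pair with a vertex of $Y$.

Consider any $U\subseteq U_j$ of size $\Omega(n)$. Repeatedly delete a vertex of $Z_j$ with fewer than $k$ neighbours in $U$, together with those neighbours. Since $|Z_j|=o(n)$, only $o(n)$ vertices of $U$ are lost. Each surviving vertex of $U$ keeps its $b_j$ neighbours in $Z_j$, and each surviving vertex of $Z_j$ has at least $k$ neighbours in $U$. So the forest $T[C_j'\cup D_j]$ embeds greedily, with $C_j'$ in $U$ and $D_j$ in $Z_j$. By repeating this, we find $\Omega(n)$ such embeddings whose images are pairwise disjoint in $U_j$.

Choose one of these embeddings uniformly at random, independently for each $j$. All edges of $T$ at vertices assigned to $Y$ are present by construction. Every edge still to be checked joins a vertex of some $C_j'$ to a vertex of $C_l'\cup D_l$ with $l\ne j$. The image of the first end is uniform on a set of size $\Omega(n)$ and is independent of the image of the second. So the two images form a missing pair with probability $o(1)$. Hence some choice embeds $T$.
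\end{proof}

\noindent{\bf Proof of Theorems~\ref{main} and~\ref{exact}.}
For $k=r$, both statements follow from Tur\'an's theorem, so let $k>r$. For Theorem~\ref{main} we may assume that $H=T$ is a $p$-tree. For Theorem~\ref{exact}, let $T$ be a $p$-tree with $H$ as a spanning subgraph; then $T$ has a $K_r$-factor. The lower bound in Theorem~\ref{exact} is Proposition~\ref{lower}(a).

Suppose that one of the upper bounds fails for infinitely many $n$, and take extremal graphs $G$ of these orders. Then (\ref{many}) holds, by the estimate for $g(n)$ or by Proposition~\ref{lower}(b). Fix an almost complete partition.

Pass to a subsequence along which the average degree of each $G_i$ tends to a limit $\delta_i$. By (\ref{tight}), $\sum\delta_i=2\tau$. Assume also that for every $0\le c\le k$, the proportion of $V_i$ formed by the light vertices with exactly $c$ heavy inner neighbours converges. Let $c_i$ be the largest $c$ for which this limit is positive. All frames below use these $c_i$. By (\ref{sparse}) and Lemma~\ref{pure}, only $o(n)$ inner edges have two heavy ends.

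\medskip
{\bf Claim 1.} If all $c_i$ are zero, then $e(G_i)\le\delta_i|V_i|/2$ for every $i$ and all large $n$.

\medskip
\begin{proof}
Here the heavy vertices meet $o(n)$ inner edges. So deleting any $o(n)$ vertices changes the average degree of $G_i$ by $o(1)$. Suppose that the claim fails along a subsequence for $i=1$, say. Put $m_1=\lfloor\delta_1\rfloor+1$, and $m_i=\lceil\delta_i\rceil$ for $i\ge2$. Since $\sum m_i>2\tau$, Lemma~\ref{tokens} partitions $T$ into induced forests $F_i$ with $e(F_i)\le m_i$.

The average degree of $G_1$ exceeds $\delta_1\ge m_1-1$, so $G_1$ contains a largest component of $F_1$. Every other non-trivial component has at most $m_1-1$ edges. These embed one at a time, because the unused part of $G_1$ has average degree $\delta_1-o(1)>m_1-2$. Then embed $F_2,\dots,F_p$, component by component. At each step discard the used vertices and the $o(n)$ vertices that form a missing pair with a used vertex. What remains of $G_i$ has average degree $\delta_i-o(1)>m_i-1$, which suffices. We obtain a copy of $T$, a contradiction.
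\end{proof}

{\bf Claim 2.} Suppose that some $c_i$ is positive. Then $\delta_i=2c_i$ for every $i$, and every colour class of $T$ has $\tau+1$ vertices. If $c_i<\tau$, then all but $o(n)$ vertices of $V_i$ are light and have exactly $c_i$ heavy inner neighbours.

\medskip
\begin{proof}
Lemma~\ref{frame}(a), with $Y=\emptyset$, gives $\sum c_i\le\tau$. It also shows that equality forces all colour classes to have size $\tau+1$. Say $c_1>0$. Then $|B_1|=\Omega(n)$, so $|A_i|=o(n)$ for $i\ge2$ by Lemma~\ref{pure}.

Suppose first that $\delta_i=0$ for all $i\ge2$. Then $c_i=0$ for these $i$, and $\delta_1=2\tau$. Since $|A_1\cap B_1|=o(n)$, at most $c_1|B_1|+o(n)$ edges of $G_1$ meet $B_1$. By (\ref{sparse}),
$$\tau|V_1|-o(n)\le e(G_1)\le c_1|B_1|+\tau(|V_1|-|B_1|)+o(n).$$
Thus $c_1=\tau$, and the claim holds.

Otherwise $\delta_i>0$ for some $i\ge2$. Then $|B_i|=\Omega(n)$, so $|A_1|=o(n)$ as well. Now all but $o(n)$ inner edges join a light vertex to a heavy one. Hence $\delta_i\le2c_i$ for every $i$, with equality only if almost every vertex of $V_i$ has exactly $c_i$ heavy inner neighbours. Since $\sum\delta_i=2\tau\ge2\sum c_i$, equality holds throughout.
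\end{proof}

{\bf Claim 3.} Suppose that some $c_i$ is positive. Then, for large $n$, there are numbers $\mu_i\ge0$, whose sum is at most the number of missing pairs, such that $e(G_i)\le c_i|V_i|+\mu_i$ for every $i$.

\medskip
\begin{proof}
Choose a constant $\eta>0$ such that each $V_j$ contains at least $3k\eta n$ light vertices with exactly $c_j$ heavy inner neighbours. Let $W$ now denote the set of vertices with at least $\eta n$ inner neighbours. A missing pair with exactly one end outside $W$ gives charge $1$ to that end. A missing pair with both ends outside $W$ gives charge $1/2$ to each. Let $\mu(y)$ be the total charge of $y$, and put $\mu_i=\sum_{y\in V_i}\mu(y)$.

If $c_i=\tau$, the required inequality follows from (\ref{sparse}). Let $c_i<\tau$, and suppose that it fails along a subsequence. Take a minimal set $X\subseteq V_i$ with
\begin{equation}\label{core}
e(G[X])>\sum_{y\in X}(c_i+\mu(y)).
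\end{equation}
Every $y\in X$ has more than $c_i+\mu(y)$ neighbours in $X$.

First we show that $\mu(y)\ge\tau-c_i$ for every $y\in X\setminus W$. Suppose not. Then $y$ has fewer than $2\tau$ non-neighbours outside $V_i$. Let $m$ of them lie in $W$, so $m\le\mu(y)<\tau-c_i$. Let $Y$ consist of $y$, all these non-neighbours, and $c_i+m+1$ inner neighbours of $y$.

By the choice of $\eta$, there is a frame on $Y$ whose sets $U_j$ avoid the inner neighbours of $y$, and also the inner neighbours of those non-neighbours that are not in $W$. None of these vertices of $Y$ is then an anchor. So $y$ sees at least $\tau-c_i-m\ge1$ places outside $V_i$. Each of its $c_i+m+1$ chosen inner neighbours is either an anchor seen by $y$ or a non-anchor, and at most $c_i$ are anchors. Thus $a,a'\ge1$ and $a+a'\ge\tau+1$, contradicting Lemma~\ref{frame}(b).

It follows that every vertex of $X$ has at least $\tau+1$ inner neighbours. It also follows that $X$ contains a vertex $w\in W$, since otherwise (\ref{core}) contradicts (\ref{sparse}). Choose $c_i+1$ neighbours of $w$ in $X$. For each of them choose $\tau+1$ inner neighbours, including $w$. Let $Y$ consist of all the chosen vertices.

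By the last statement of Claim 2, there is a frame on $Y$ with $U_i$ contained in the neighbourhood of $w$. Then $w$ is an anchor. As $V_i$ has at most $c_i$ anchors, one of the $c_i+1$ chosen neighbours of $w$, say $y$, is not an anchor. This vertex sees $w$. It has $\tau+1$ inner neighbours in $Y$, of which at most $c_i$ are anchors. Again $a,a'\ge1$ and $a+a'\ge\tau+1$, a contradiction.
\end{proof}

By Claims 1--3, in all cases $e(G_i)\le\delta_i|V_i|/2+\mu_i$, where the $\mu_i$ are non-negative and their sum is at most the number of missing pairs. Since $\sum\delta_i=2\tau$, formula (\ref{g}) gives
$$e(G)\le\sum_{i<j}|V_i||V_j|+\sum_i\frac{\delta_i}2|V_i|\le\sum_{i<j}|V_i||V_j|+\tau\max_i|V_i|\le g(n).$$
This proves Theorem~\ref{main}. For Theorem~\ref{exact} we need one more step.

\medskip
{\bf Claim 4.} If $T$ has a $K_r$-factor, then the almost complete partition can be chosen so that only one $\delta_i$ is positive.

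\medskip
\begin{proof}
If all $c_i$ are zero, then $\delta_i>0$ implies $|A_i|=\Omega(n)$, and the claim follows from Lemma~\ref{pure}. By Claim 2, the only remaining case is that $\sum c_i=\tau$ and $c_i<\tau$ for every $i$.

There are $o(n)$ missing pairs. So each $V_i$ contains a light vertex $y$ that has exactly $c_i$ heavy inner neighbours and lies in no missing pair. Let $z$ be one of these neighbours. Suppose that $z$ has $\Omega(n)$ non-neighbours in $V_i$ along a subsequence. By Claim 2, there is a frame with $Y=\{y,z\}$ in which $z$ is not an anchor. The light vertex $y$ is not an anchor either, and it sees all $\tau-c_i\ge1$ places outside $V_i$. This contradicts Lemma~\ref{frame}(b) with $q=2$.

We have thus found $\sum c_i=\tau$ vertices, each adjacent to all but $o(n)$ vertices of $G$. Move them to $V_1$. The partition remains almost complete, and now $e(G_1)\ge\tau N-o(n)$. By (\ref{tight}), every other class spans $o(n)$ edges.
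\end{proof}

Apply Claims 1--3 to a partition with $\delta_2=\dots=\delta_p=0$. They show that $\sum_{i\ge2}e(G_i)$ is at most the number of missing pairs. Put $n_0=|V_1|$ and $n_1=n-n_0$. Since $G_1$ is $\cM(H)$-free,
$$e(G)\le e(G_1)+\sum_{i<j}|V_i||V_j|\le\ex(n_0,\cM(H))+n_0n_1+t(n_1,p-1).$$
This proves Theorem~\ref{exact}.\hfill\rule{3mm}{3mm}

\medskip
\noindent{\bf Proof of Corollary~\ref{cor}.}
The first statement follows from Theorem~\ref{main} and Proposition~\ref{lower}(b). For $n=pm+h-1$, the maximum in (\ref{g}) is attained when the first class has $m+h-1$ vertices and each other class has $m$. Cover the first class by disjoint copies of $K_{2h-1}$. The resulting graph has $g(n)$ edges, and it is $H$-free by Proposition~\ref{lower}.\hfill\rule{3mm}{3mm}

\section{Conclusion}

The factor hypothesis in Theorem~\ref{exact} cannot be omitted, even for $p$-trees with equal colour classes. Let $H$ be a triangle with a new triangle attached to each edge; its Tur\'an number was determined in \cite{XKXZ}. The $\cM(H)$-free graphs are the star forests, so for $n=4m$ the formula would give $4m^2+2m-1$. However, the join of two perfect matchings on $2m$ vertices is $H$-free and has $4m^2+2m$ edges. This example also shows that equality in (\ref{bound}) can occur with linearly many edges inside more than one class.

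Treewidth cannot be replaced by degeneracy in Theorem~\ref{main}. Take the graph with edges $ax,ay,xy,xz,yz,zb,ab$, and add $k-5$ common neighbours of $a$ and $b$. The resulting graph $H$ is $2$-degenerate. Deleting an independent set leaves a cycle of length at most four or a vertex of degree at least $k-5$. Hence a $(k-6)$-regular graph of girth at least five, joined to an independent set, is $H$-free. This gives $\ex(n,H)\ge t(n,2)+(k-6)n/4-O(1)$, which exceeds (\ref{bound}) for $k>12$ and large $n$.

Our proof relies on near-equality in Lemma~\ref{count}. It gives no effective threshold for $n$, and it does not capture the rounding in Theorem~\ref{yuan} when $p+1$ does not divide $k$. We end with these two problems.

\medskip
{\bf Question 1.} Can $k/(p+1)-1$ be replaced in (\ref{bound}) by $s/2-1$, with $s$ as in Theorem~\ref{yuan}?

\medskip
{\bf Question 2.} Does (\ref{bound}) hold for all $n\ge C_pk$, where $C_p$ depends only on $p$?

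\begin{thebibliography}{99}
\bibitem{AB} T. Adamczewski and T. F. Bloom, FrontierMath Erd\H{o}s, arXiv:2609.25050, Appendix B.4.
\bibitem{Bod} H. L. Bodlaender, A partial $k$-arboretum of graphs with bounded treewidth, \emph{Theoret. Comput. Sci.} 209 (1998), 1--45.
\bibitem{Erd} P. Erd\H{o}s, On some new inequalities concerning extremal properties of graphs, in \emph{Theory of Graphs (Tihany, 1966)}, Academic Press, 1968, 77--81.
\bibitem{Fred} B. Frederickson, Erd\H{o}s--S\'os via random cyclic orderings, arXiv:2609.21159.
\bibitem{Moon} J. W. Moon, On independent complete subgraphs in a graph, \emph{Canad. J. Math.} 20 (1968), 95--102.
\bibitem{MV} D. Mubayi and J. Verstraete, Kalai's conjecture for tight trees, arXiv:2609.08012.
\bibitem{RS} O. Riordan and A. Scott, A short proof of the Erd\H{o}s--S\'os conjecture, arXiv:2609.15893.
\bibitem{Rose} D. J. Rose, On simple characterizations of $k$-trees, \emph{Discrete Math.} 7 (1974), 317--322.
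\bibitem{Sim68} M. Simonovits, A method for solving extremal problems in graph theory, stability problems, in \emph{Theory of Graphs (Tihany, 1966)}, Academic Press, 1968, 279--319.
\bibitem{Sim74} M. Simonovits, Extremal graph problems with symmetrical extremal graphs. Additional chromatic conditions, \emph{Discrete Math.} 7 (1974), 349--376.
\bibitem{Wood} D. R. Wood, The Erd\H{o}s--S\'os theorem, arXiv:2609.17877.
\bibitem{XKXZ} C. Xiao, G. O. H. Katona, J. Xiao and O. Zamora, The Tur\'an number of the square of a path, arXiv:1912.02726.
\bibitem{Yuan} L.-T. Yuan, Extremal graphs of the $k$-th power of paths, arXiv preprint, March 2020.
\end{thebibliography}

\end{document}
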